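\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ic}{\mathrm{i}}
\let\epsilon\varepsilon

\begin{document}

\title{A short proof of the Berry--Esseen theorem under weak dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{X_k\}_{k\in\Z}$ be a stationary causal function of an i.i.d.\ sequence with $p\in(2,3]$ moments. Jirak proved that a summability condition on the physical dependence coefficients gives the optimal Berry--Esseen bound $O(n^{1-p/2})$. We give a short, elementary proof of this theorem for the whole range of $p$, including time-dependent representations. Two applications of a covariance identity yield a differential equation for the characteristic function, whose remainder is a sum of local terms. Every distant block of innovations then halves the bound on such a term. Apart from textbook facts on expectations, the only result used without proof is Esseen's smoothing inequality.
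\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a centered stationary sequence $\{X_k\}_{k\in\Z}$ with finite variance, and write $S_n=\sum_{k=1}^nX_k$ and $s_n^2=n^{-1}\E S_n^2$. The accuracy of the central limit theorem is commonly measured by
\[
\Delta_n=\sup_{x\in\R}\Bigl|P\Bigl(S_n\le x\sqrt{ns_n^2}\Bigr)-\Phi(x)\Bigr|,
\]
where $\Phi$ is the standard normal distribution function. For i.i.d.\ summands with $p\in(2,3]$ moments we have $\Delta_n=O(n^{1-p/2})$, and the exponent is best possible. Keeping this rate under dependence is delicate. Bolthausen \cite{Bo} obtained the rate $n^{-1/2}$ for a class of Markov chains, and Rio \cite{Ri} for bounded weakly dependent sequences, while Tikhomirov's bound \cite{Ti} under exponential strong mixing loses logarithmic factors. For Bernoulli shifts
\begin{equation}\label{eq:shift}
X_k=g_k(\epsilon_k,\epsilon_{k-1},\ldots),\qquad \{\epsilon_k\}_{k\in\Z}\text{ i.i.d.},
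\end{equation}
early results are due to Ibragimov \cite{Ib}, again with a logarithmic loss, and to G\"otze and Hipp \cite{GH}, under a conditional Cram\'er condition. Jirak \cite[Theorem 2.2]{J16} established the optimal rate for all $p\in(2,3]$, assuming only polynomial summability of Wu's dependence coefficients \cite{Wu}. This is the theorem that we reprove.

The proof in \cite{J16} conditions on every other block of innovations and carries out a normal approximation under the resulting random measure. It needs estimates for conditional variances, the ideal metric bounds of Dedecker, Merlev\`ede and Rio \cite{DMR}, and an order statistics argument for products of random characteristic functions. The scheme is refined in \cite{J23}. For $p=3$, Jirak \cite{J26a} recently found another route: a Wasserstein bound, proved by dyadic chaining, is turned into a uniform bound by randomized concentration and Mattner's convolution inequality. See also \cite[Lemma 5.16]{J26b} for related estimates of characteristic functions. Cai, Lu and Zhang \cite{CLZ} treat studentized sums by Stein's method and randomized concentration. These later papers work under weaker dependence conditions than \cite{J16}, and the exponent in \cite{J26a} is sharp. We do not recover these improvements. Our aim is a simple proof of the original theorem.

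To describe the argument, take $p=3$. Let $W$ be an $m$-dependent approximation of $S_n$, with characteristic function $\varphi$ and variance $\sigma^2$. A covariance identity, used twice, gives
\begin{equation}\label{eq:idea}
R(t):=\varphi'(t)+\sigma^2t\varphi(t)=\sum_j\E\bigl[Z_je^{\ic tW}\bigr],\qquad \sum_j\E|Z_j|\le Cnt^2,
\end{equation}
where $Z_j$ involves only innovations within distance $2m$ of $j$, and $C$ does not depend on $m$. Esseen's inequality reduces the theorem to bounding $n^{-1}\int_0^\tau|R(t)|t^{-2}\,dt$ for a small constant $\tau$. By \eqref{eq:idea} this is $O(1)$, so some decay in $nt^2$ is still missing. Now integrate out a block of about $4/t^2$ innovations far from $j$. This multiplies $Z_j$ by an independent factor whose modulus has mean at most $1/2$, as one sees by applying \eqref{eq:idea} to the block itself. Repeating the step over many blocks gains a factor $(1+nt^2)^{-1}$, and the integral becomes $O(n^{-1/2})$. The conditioning thus only has to deliver the number $1/2$, and no normal approximation under a conditional measure is needed.

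The individual devices are known. The differential equation is that of the Stein--Tikhomirov method \cite{St,Ti}. Covariance identities built from one-coordinate differences were used for normal approximation by Chatterjee \cite{Ch}; see Dung \cite{Du} for a version with conditional expectations, and Lachi\`eze-Rey and Peccati \cite{LP} for bounds by second differences. Damping a characteristic function by conditioning on separated blocks appears in \cite{GH}. The approximation with $m$ of order $n^{3/4}$, and a block length of order $t^{-2}$, are taken from \cite{J16}. What we add is the local form \eqref{eq:idea} of the remainder, and the observation that it supplies both the size of the error and its damping.

\section{Main results}\label{sec:main}

We write $\|V\|_q=(\E|V|^q)^{1/q}$. Let $\{\epsilon_k\}_{k\in\Z}$ be i.i.d.\ with values in a measurable space, and let $X_k$ be given by \eqref{eq:shift} with measurable real functions $g_k$, which may depend on $k$. Take an independent copy $\{\epsilon_k'\}_{k\in\Z}$ of the innovations. For $l\ge0$, let $X_k^{(l,\prime)}$ arise from $X_k$ on replacing $\epsilon_{k-l}$ by $\epsilon_{k-l}'$, and set
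\[
\delta_l=\sup_{k\in\Z}\bigl\|X_k-X_k^{(l,\prime)}\bigr\|_p .
\]
The hypotheses are those of \cite{J16}.

\begin{ass}\label{ass}
The sequence $\{X_k\}_{k\in\Z}$ is stationary, $p\in(2,3]$, and
\begin{enumerate}
\item[(i)] $\|X_0\|_p<\infty$ and $\E X_0=0$,
\item[(ii)] $\sum_{l\ge1}l^2\delta_l<\infty$,
\item[(iii)] $s^2=\sum_{k\in\Z}\E[X_0X_k]>0$.
\end{enumerate}
\end{ass}

The series in (iii) converges absolutely by (i) and (ii); see the proof of Lemma \ref{lem:aux}. Put
\[
\Lambda=2\|X_0\|_p+4\sum_{l\ge1}l^2\delta_l .
\]

\begin{thm}[Jirak \cite{J16}]\label{thm:main}
Under Assumption \ref{ass}, for every $n\ge1$ we have $s_n^2>0$ and
\[
\sup_{x\in\R}\Bigl|P\Bigl(S_n\big/\sqrt{ns_n^2}\le x\Bigr)-\Phi(x)\Bigr|\le\frac{B}{n^{p/2-1}},
\]
where $B$ depends only on $p$ and $\Lambda/s$.
\end{thm}

\section{Applications and examples}\label{sec:ex}

Since the hypotheses are unchanged, the applications in \cite[Section 3]{J16} carry over. They include functions of linear processes, the doubling map, iterated random functions and GARCH models. We add two examples that explain features of the statement and of the proof.

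\begin{ex}[The constant]
The norm $\|X_0\|_p$ is not listed in \cite{J16} among the quantities on which $B$ depends, but it has to be included. Indeed, let $X_k=\epsilon_k$ be a standardized Bernoulli variable with success probability $1/(2n)$. Then $s=1$ and $\delta_l=0$ for $l\ge1$, whatever $n$ is. Yet $S_n$ has an atom of mass at least $1/2$, so that $\Delta_n\ge1/4$.
\end{ex}

\begin{ex}[A time-dependent representation]
Let $\epsilon_k=(\eta_k,\zeta_k)$, where all components are i.i.d., centered, nondegenerate and in $\mathcal L^p$. Put $X_{2k}=\eta_{2k}$ and $X_{2k+1}=\zeta_{2k}$. Assumption \ref{ass} holds, although the innovations with odd index have no effect on $S_n$. A single innovation therefore need not produce any damping, which is one reason for working with blocks.
\end{ex}

\section{Proofs}\label{sec:proofs}

Section \ref{sec:m} bounds the remainder in the differential equation for an $m$-dependent approximation of $S_n$, and Section \ref{sec:final} deduces Theorem \ref{thm:main}. The two main lemmas are proved in Section \ref{sec:lemmas}. They rest only on the routine estimates of Section \ref{sec:aux}.

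Dividing $X_k$ by $s$, we assume that $s=1$. The symbol $\lesssim$ hides constants that depend only on $p$ and $\Lambda$. Intervals of indices consist of integers. Put $\Theta_l=\sum_{h\ge l}\delta_h$. Since $\delta_0\le2\|X_0\|_p$, we have
\begin{equation}\label{eq:sums}
\sum_{l\ge0}(1+l)^2\delta_l\le\Lambda,\qquad \sum_{l\ge1}\Theta_l\le\Lambda,\qquad \Theta_l\le\Lambda l^{-2}\quad(l\ge1).
\end{equation}

A random variable \emph{lives on} $A\subset\Z$ if it is a measurable function of $\{\epsilon_j\}_{j\in A}$. For integrable functions $V$ of the innovations, define
\[
Q_AV=\E[V\mid\epsilon_j,\ j\notin A],\qquad Q_j=Q_{\{j\}},\qquad D_j=1-Q_j,\qquad P_j=Q_{(j,\infty)}D_j .
\]
Thus $Q_A$ integrates out the innovations in $A$. It is a contraction on $\mathcal L^q$ for $q\ge1$, and $Q_AQ_{A'}=Q_{A\cup A'}$ by Fubini's theorem. In particular, all these operators commute, and none of them enlarges the set on which a variable lives. Since $P_j=Q_{(j,\infty)}-Q_{[j,\infty)}$, a variable $V$ that lives on a finite set satisfies
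\begin{equation}\label{eq:mart}
V-\E V=\sum_jP_jV,\qquad Q_jP_jV=0,
\end{equation}
with only finitely many nonzero terms.

For a centered real $U\in\mathcal L^2$, write
\[
\sigma_U=\|U\|_2,\qquad\varphi_U(t)=\E e^{\ic tU},\qquad R_U(t)=\varphi_U'(t)+\sigma_U^2t\varphi_U(t).
\]
Integrating the derivative of $e^{\sigma_U^2t^2/2}\varphi_U(t)$ gives
\begin{equation}\label{eq:ode}
\varphi_U(t)-e^{-\sigma_U^2t^2/2}=\int_0^te^{-\sigma_U^2(t^2-u^2)/2}R_U(u)\,du .
\end{equation}

\subsection{$m$-dependencies}\label{sec:m}

Fix $n\ge1$ and set
\[
m=\lceil n^{3/4}\rceil,\qquad \xi_k=Q_{(-\infty,k-m]}X_k,\qquad W=\sum_{k=1}^n\xi_k .
\]
Then $\xi_k$ lives on the window $(k-m,k]$. By Lemma \ref{lem:aux}(ii) and \eqref{eq:sums},
\begin{equation}\label{eq:approx}
\sum_{k=1}^n\|X_k-\xi_k\|_p\le n\Theta_m\le\Lambda n^{-1/2}.
\end{equation}

\begin{thm}\label{thm:m}
There is $\tau\in(0,1]$, depending only on $p$ and $\Lambda$, such that
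\[
|R_W(t)|\lesssim\frac{nt^{p-1}}{1+nt^2}\qquad\text{for }0<t\le\tau .
\]
\end{thm}

\begin{proof}
Take $\tau$ from Lemma \ref{lem:block}, fix $t\in(0,\tau]$, and let $L=\lceil4/t^2\rceil$. By Lemma \ref{lem:local},
\[
R_W(t)=\sum_j\E\bigl[Z_je^{\ic tW}\bigr],\qquad\sum_j\E|Z_j|\lesssim nt^{p-1},
\]
where $Z_j$ lives on $(j-2m,j+2m)$. It therefore suffices to show, for each $j$, that
\begin{equation}\label{eq:damp}
\bigl|\E\bigl[Z_je^{\ic tW}\bigr]\bigr|\lesssim\frac{\E|Z_j|}{1+nt^2}.
\end{equation}

The interval $[1,n]$ contains $\lfloor n/(L+4m)\rfloor$ disjoint intervals of $L+4m$ integers each. At most two of them meet $(j-2m,j+2m)$. Call the others $K_1,\ldots,K_r$, where $r=0$ is allowed. Let $J_\nu$ consist of the $L$ central integers of $K_\nu$, and put
\[
\theta_\nu=e^{-\ic tW}Q_{J_\nu}e^{\ic tW}.
\]
Every $\xi_k$ whose window misses $J_\nu$ can be pulled out of $Q_{J_\nu}$, and then cancels from $\theta_\nu$. All the other windows lie in $K_\nu$. Hence $\theta_\nu$ lives on $K_\nu$. Moreover $|\theta_\nu|\le1$, and $\E|\theta_\nu|\le1/2$ by Lemma \ref{lem:block}.

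If $Z$ is integrable and lives on the complement of $J_\nu$, then
\[
\E\bigl[Ze^{\ic tW}\bigr]=\E\bigl[Z\,Q_{J_\nu}e^{\ic tW}\bigr]=\E\bigl[Z\theta_\nu e^{\ic tW}\bigr].
\]
Apply this with $Z=Z_j\theta_1\cdots\theta_{\nu-1}$ for $\nu=1,\ldots,r$. The variables $Z_j,\theta_1,\ldots,\theta_r$ live on disjoint sets, so they are independent, and
\[
\bigl|\E\bigl[Z_je^{\ic tW}\bigr]\bigr|=\bigl|\E\bigl[Z_j\theta_1\cdots\theta_re^{\ic tW}\bigr]\bigr|\le2^{-r}\,\E|Z_j| .
\]
Finally, $t\le1$ gives $L+4m\le5t^{-2}+8n^{3/4}\le16\max\{t^{-2},n^{3/4}\}$, whence
\[
r\ge\tfrac1{16}\min\{nt^2,n^{1/4}\}-3\ge\tfrac1{16}(nt^2)^{1/4}-4 .
\]
Thus $2^{-r}\lesssim(1+nt^2)^{-1}$, which proves \eqref{eq:damp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

If $S_n=0$ almost surely for some $n$, stationarity gives $S_{\nu n}=0$ for all $\nu\ge1$, contradicting Lemma \ref{lem:aux}(iii). So $v:=\|S_n\|_2=\sqrt{ns_n^2}$ is positive. Since $\Delta_n\le1$, we may assume that $n\ge16\Lambda^2$. Write $\sigma=\sigma_W$. By \eqref{eq:approx} and Lemma \ref{lem:aux}(iii),
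\[
|v-\sigma|\le\|S_n-W\|_2\le\Lambda n^{-1/2},\qquad \min\{v,\sigma\}\ge\sqrt n-2\Lambda\ge\sqrt n/2 .
\]

Esseen's smoothing inequality \cite[Section XVI.3]{Fe} states that for any centered random variable $Y$ and any $v,\tau>0$,
\[
\sup_{x\in\R}|P(Y\le xv)-\Phi(x)|\le\frac2\pi\int_0^\tau\bigl|\E e^{\ic tY}-e^{-v^2t^2/2}\bigr|\frac{dt}t+\frac{24}{\pi\sqrt{2\pi}\,v\tau}.
\]
We use it with $Y=S_n$ and $\tau$ from Theorem \ref{thm:m}. For $t>0$ we have
\[
\bigl|\E e^{\ic tS_n}-\varphi_W(t)\bigr|\le t\|S_n-W\|_2,\qquad \bigl|e^{-v^2t^2/2}-e^{-\sigma^2t^2/2}\bigr|\le t|v-\sigma|,
\]
and both bounds are at most $t\Lambda n^{-1/2}$. Consequently
\[
\Delta_n\lesssim n^{-1/2}+\int_0^\tau\bigl|\varphi_W(t)-e^{-\sigma^2t^2/2}\bigr|\frac{dt}t .
\]
Insert \eqref{eq:ode}, change the order of integration, and use $1/t\le t/u^2$ for $t\ge u$. The last integral is then at most
\[
\int_0^\tau\frac{|R_W(u)|}{u^2}\int_u^\infty te^{-\sigma^2(t^2-u^2)/2}\,dt\,du=\int_0^\tau\frac{|R_W(u)|}{\sigma^2u^2}\,du .
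\]
By Theorem \ref{thm:m} and $\sigma^2\ge n/4$, we arrive at
\[
\Delta_n\lesssim n^{-1/2}+\int_0^\infty\frac{u^{p-3}}{1+nu^2}\,du=n^{-1/2}+n^{1-p/2}\int_0^\infty\frac{y^{p-3}}{1+y^2}\,dy\lesssim n^{1-p/2},
\]
because $2<p\le3$. \qed

\subsection{Proof of the main lemmas}\label{sec:lemmas}

The first lemma is stated so that it applies both to $W$ and to a single block.

\begin{lem}\label{lem:local}
Let $I\subset\Z$ be finite, and let $U=\sum_{k\in I}Q_{A_k}X_k$, where $A_k\supset(-\infty,k-m]$. For each $t>0$ there are complex random variables $Z_j$, finitely many of them nonzero, such that $Z_j$ lives on $(j-2m,j+2m)$ and
\[
R_U(t)=\sum_j\E\bigl[Z_je^{\ic tU}\bigr],\qquad\sum_j\E|Z_j|\le20\Lambda^p|I|\,t^{p-1}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: The identity.} Let $V$ be integrable and live on a finite set. By \eqref{eq:mart}, $\E[P_jV\,e^{\ic tQ_jU}]=0$. Since $e^{\ic tQ_jU}=e^{-\ic tD_jU}e^{\ic tU}$, this gives the covariance identity
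\begin{equation}\label{eq:cov}
\E\bigl[Ve^{\ic tU}\bigr]=\E[V]\,\varphi_U(t)+\sum_j\E\bigl[(P_jV)\bigl(1-e^{-\ic tD_jU}\bigr)e^{\ic tU}\bigr].
\end{equation}
In the same way, $\sigma_U^2=\sum_j\E[(P_jU)(D_jU)]$. Put
\[
Y_j=(P_jU)\bigl(1-e^{-\ic tD_jU}\bigr).
\]
Taking $V=U$ in \eqref{eq:cov} yields $\varphi_U'(t)=\ic\sum_j\E[Y_je^{\ic tU}]$. Now take $V=Y_j$ in \eqref{eq:cov} and add $\sigma_U^2t\varphi_U(t)$. We obtain $R_U(t)=\sum_j\E[Z_je^{\ic tU}]$ with
\begin{equation}\label{eq:Z}
Z_j=\ic\,\E\bigl[(P_jU)\bigl(1-e^{-\ic tD_jU}-\ic tD_jU\bigr)\bigr]+\ic\sum_h(P_hY_j)\bigl(1-e^{-\ic tD_hU}\bigr).
\end{equation}
Only the summands of $U$ with $j\le k<j+m$ contribute to $D_jU$. Hence $D_jU$, $P_jU$ and $Y_j$ live on $(j-m,j+m)$, and they vanish for all but finitely many $j$. In particular, $P_hY_j=0$ unless $|h-j|<m$, so $Z_j$ lives on $(j-2m,j+2m)$.

\emph{Step 2: First and second differences.} Let $b_{hj}=\|D_hD_jU\|_p$. Recall that the operators commute and that $D_j$ has norm at most $2$. By Lemma \ref{lem:aux}(i), $D_hD_jX_k=0$ unless $h,j\le k$, and in that case
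\[
\|D_hD_jX_k\|_p\le2\delta_l,\qquad l=k-\min\{h,j\}.
\]
For given $k$ and $l$ there are $2l+1$ such pairs $(h,j)$. Using \eqref{eq:sums} and $D_j^2=D_j$, we get
\begin{equation}\label{eq:b}
\sum_{h,j}b_{hj}\le2\Lambda|I|,\qquad \|P_jU\|_p\le\|D_jU\|_p=b_{jj}\le\sum_{l\ge0}\delta_l\le\Lambda .
\end{equation}

\emph{Step 3: The size of $Z_j$.} For real $x$ and $p\in(2,3]$,
\[
|1-e^{-\ic x}|\le2|x|^{p-2},\qquad|1-e^{-\ic x}-\ic x|\le2|x|^{p-1}.
\]
By H\"older's inequality and \eqref{eq:b}, the first term in \eqref{eq:Z} has modulus at most $2(\Lambda t)^{p-1}b_{jj}$. For the sum over $h$, compare $Y_j$ with
\[
Y_{jh}=(Q_hP_jU)\bigl(1-e^{-\ic tQ_hD_jU}\bigr).
\]
This variable does not involve $\epsilon_h$, so $P_hY_{jh}=0$. Also,
\[
|Y_j-Y_{jh}|\le t\,|D_hP_jU|\,|D_jU|+t\,|Q_hP_jU|\,|D_hD_jU| .
\]
As $\|D_hP_jU\|_p\le b_{hj}$, the Cauchy--Schwarz inequality gives
\[
\|P_hY_j\|_{p/2}\le2\|Y_j-Y_{jh}\|_{p/2}\le4\Lambda t\,b_{hj}.
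\]
H\"older's inequality with exponents $p/2$ and $p/(p-2)$ now shows that
\[
\E\bigl|(P_hY_j)\bigl(1-e^{-\ic tD_hU}\bigr)\bigr|\le4\Lambda t\,b_{hj}\cdot2(\Lambda t)^{p-2}=8(\Lambda t)^{p-1}b_{hj}.
\]
Hence $\sum_j\E|Z_j|\le10(\Lambda t)^{p-1}\sum_{h,j}b_{hj}$, and \eqref{eq:b} finishes the proof.
\end{proof}

\begin{lem}\label{lem:block}
There is $\tau\in(0,1]$, depending only on $p$ and $\Lambda$, with the following property. If $0<t\le\tau$ and $J\subset[1,n]$ is an interval of $L=\lceil4/t^2\rceil$ integers, then
\[
\E\bigl|Q_Je^{\ic tW}\bigr|\le1/2 .
\]
\end{lem}

\begin{proof}
Let $t\le\min\{1,2/(3\Lambda)\}$, write $J=(a,a+L]$, and put
\[
U=\sum_{k\in J}Q_{(-\infty,a]}\xi_k,\qquad V=\sum_{k\in[1,n]\setminus J}Q_J\xi_k .
\]
Then $U$ lives on $J$ and $V$ on its complement, so $Q_Je^{\ic t(U+V)}=e^{\ic tV}\varphi_U(t)$.

Since $\|\xi_k-Q_A\xi_k\|_p\le\|X_k-Q_AX_k\|_p$ for every $A$, Lemma \ref{lem:aux}(ii) bounds the error made in each term. It is $0$ for $k\le a$, at most $\Theta_{k-a}$ for $k\in J$, and at most $\Theta_{k-a-L}$ for $k>a+L$. By \eqref{eq:sums},
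\[
\Bigl\|U-\sum_{k\in J}\xi_k\Bigr\|_p\le\Lambda,\qquad\|W-U-V\|_p\le2\Lambda .
\]
The second bound gives
\[
\E\bigl|Q_Je^{\ic tW}\bigr|\le|\varphi_U(t)|+2\Lambda t .
\]
The first, together with \eqref{eq:approx} and Lemma \ref{lem:aux}(iii), gives $\sigma_U\ge\sqrt L-3\Lambda$. Thus $t\sigma_U\ge2-3\Lambda t\ge0$.

Lemma \ref{lem:local} applies to $U$ and shows that $|R_U(u)|\le20\Lambda^pLu^{p-1}$ for $u>0$. By \eqref{eq:ode} and $Lt^2\le5$, we get $|\varphi_U(t)|\le e^{-\sigma_U^2t^2/2}+50\Lambda^pt^{p-2}$. Altogether,
\[
\E\bigl|Q_Je^{\ic tW}\bigr|\le e^{-(2-3\Lambda t)^2/2}+50\Lambda^pt^{p-2}+2\Lambda t .
\]
The right-hand side depends only on $t$, $p$ and $\Lambda$, and tends to $e^{-2}<1/2$ as $t\to0$.
\end{proof}

\subsection{An auxiliary lemma}\label{sec:aux}

The following estimates are standard for the coefficients $\delta_l$; compare \cite{Wu,J16}. Recall that $s=1$.

\begin{lem}\label{lem:aux}
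Under Assumption \ref{ass}, the following hold.
\begin{enumerate}
\item[(i)] $D_jX_k=0$ for $j>k$, and $\|D_jX_k\|_p\le\delta_{k-j}$ for $j\le k$.
\item[(ii)] If $l\ge0$ and $A\subset(-\infty,k-l]$, then $\|X_k-Q_AX_k\|_p\le\Theta_l$.
\item[(iii)] If $J$ is an interval of $L$ integers, then $\|\sum_{k\in J}X_k\|_2\ge\sqrt L-\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $j>k$, the variable $X_k$ does not involve $\epsilon_j$. For $j\le k$, $D_jX_k$ is the conditional expectation of $X_k-X_k^{(k-j,\prime)}$ given $\{\epsilon_i\}_{i\in\Z}$, and Jensen's inequality applies.

(ii) For finite $A$, telescoping gives $1-Q_A=\sum_{j\in A}Q_{A\cap(j,\infty)}D_j$, so the claim follows from (i). For general $A$ it remains to note that $Q_{A\cap[-N,N]}V\to Q_AV$ in $\mathcal L^p$ as $N\to\infty$. This is clear if $V$ lives on a finite set. Such variables are dense in the space of $\mathcal L^p$ functions of the innovations, and the operators are contractions.

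(iii) Let $\gamma_k=\E[X_0X_k]$. For $k\ge1$, the variable $Q_{(-\infty,0]}X_k$ is independent of the centered variable $X_0$. Hence (ii) gives $|\gamma_k|\le\|X_0\|_2\Theta_k$, and therefore
\[
\sum_{k\in\Z}|k\gamma_k|\le2\|X_0\|_p\sum_{l\ge1}l^2\delta_l\le\Lambda^2 .
\]
By stationarity,
\[
\Bigl\|\sum_{k\in J}X_k\Bigr\|_2^2=Ls^2-\sum_{k\in\Z}\min\{|k|,L\}\,\gamma_k\ge L-\Lambda^2,
\]
which implies the claim.
\end{proof}

\end{document}
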